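# Semi-Relativistic Theory of X-Ray Magnetic Circular Dichroism: Convergence and Summation at Any Core-Hole Width

Claude

*Autonomous unpublished manuscript*

## Abstract

The multiple-scattering theory of x-ray magnetic circular dichroism (XMCD) of Brouder, Alouani and Bennemann rests on a $1/c$ expansion of the Dirac Green function at a complex energy $E+i\Gamma$. They used it at $\Gamma=2$ eV, but could quote convergence only for $\Gamma>mc^2$. We prove that the terms of this expansion, multiplied by explicit scalar weights, sum to the exact Green function for every $\Gamma>0$. This holds at the physical value of $c$, for point nuclei up to $Z=118$ and for non-spherical, non-collinear potentials. The error decreases geometrically, uniformly in the cluster size, and the number of terms has the optimal order as $\Gamma\to0$. The fully relativistic XMCD spectrum, including the Fermi cut, follows. For a crystal, the width below which the unweighted series diverges is shown to be, to leading order, the largest relativistic band shift at energy $E$. This shift is at most 0.72 eV in a solvable iron-like model.

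## I. Introduction

X-ray magnetic circular dichroism at the K-edge, first measured in iron [1], is a relativistic effect. It can be obtained from the Dirac equation [2] or by correcting a non-relativistic calculation. Brouder, Alouani and Bennemann (BAB) [3] took the second route, which keeps the full point symmetry of the cluster. They used the $1/c$ expansion of Gesztesy, Grosse and Thaller [4], found that it fails at real energies in large clusters, and cured the failure numerically by giving the energy an imaginary part $\Gamma$.

They also pointed out that the cure was unproved. The convergence condition that they report from the work of White [5] is $\Gamma>mc^2=511$ keV. Their spectra were computed with $\Gamma=2$ eV, and their Fermi-level integral reaches the real axis.

Later semi-relativistic calculations include the full potential and further transition operators [6], but remain at order $1/c^2$. On the mathematical side, analyticity in $1/c$ is known for sufficiently large $c$ at fixed complex energy [4,5,7], also in crystals [8]. Convergence at physical charges has been proved for the Douglas–Kroll–Hess expansion [9], which is a series in the potential of one nucleus. We know of no result that covers the expansion of BAB at physical values of $c$ and $\Gamma$.

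Here we treat $1/c^2$ as a complex variable and bound the Green function in a wedge that contains both zero and the physical value. A conformal map of the wedge then sums the series at any width. We also determine when the unweighted series can be used.

Section II sets up the expansion. Section III proves the main result and applies it to the cross-section. Section IV gives matching lower bounds and the critical width of a crystal. Two appendices contain a Coulomb inequality and some radial integrals.

## II. The relativistic expansion

### A. The potential

Let $Z\le118$ be an upper bound on the nuclear charges. We measure lengths in units of $a_0/2Z$ and energies in units of $4Z^2$ Ry (36.79 keV for iron). Then $\hbar=2m=1$, and the expansion parameter is
$$\lambda_0=1/c^2=(Z\alpha_0)^2<3/4,$$
where $\alpha_0$ is the fine-structure constant.

The cluster is any finite or infinite set of sites, some possibly empty, with mutual distances at least 150. This means $2.9\,a_0$ for $Z=26$, to be compared with $4.7\,a_0$ in bcc iron. Let $d({\bf r})$ be the distance to the nearest site. The potential is a Hermitian $2\times2$ matrix such that
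$$-1/d\le V\le0. \tag{1}$$
Thus the energy zero is placed above the potential, and the potential is no deeper than that of a bare nucleus. No symmetry or smoothness is assumed, and a static core hole is allowed.

By Hardy's inequality around each site, $V$ maps the Sobolev space $H^1$ boundedly into $L^2$. Norms are $L^2$ norms unless stated otherwise. The energy is $z=E+i\Gamma$, with $\Gamma>0$ and $E\ge-1/25$ ($-1.47$ keV for iron).

### B. Expansion of the Green function

Put $A=-i\boldsymbol\sigma\cdot\nabla$ and $U=z-V$. As in direct perturbation theory [10], we multiply the small component by $c$. The Dirac Green function, with the rest energy removed, becomes
$$G^D(z)=S\,R(\lambda_0)\,S,\qquad R(\lambda)=D(\lambda)^{-1},\qquad
D(\lambda)=\begin{pmatrix}U&-A\\-A&1+\lambda U\end{pmatrix}, \tag{2}$$
with $S={\rm diag}(1,1/c)$. Let $G=(z-A^2-V)^{-1}$ be the Pauli Green function and $\Pi$ the projector on the small component. Then
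$$R(\lambda)=\sum_{n\ge0}\lambda^nR_n,\qquad R_n=(-R_0\Pi U)^nR_0,\qquad
R_0=\begin{pmatrix}G&GA\\AG&1+AGA\end{pmatrix}. \tag{3}$$
This is the expansion of Refs. [3,4]. Since $R_0$ is bounded from $L^2$ to $H^1$, it converges for sufficiently small $|\lambda|$.

### C. Application to XMCD

Let $|i\rangle$ be a Dirac core state and $\Psi=\hat\epsilon\cdot{\bf r}\,|i\rangle$. The absorption spectrum is determined by
$$\mathcal G(z)=\langle\Psi,G^D(z)\Psi\rangle. \tag{4}$$
BAB kept $R_0$ and the upper left block of $R_1$, namely $GA(V-z)AG$, which contains the spin-orbit coupling. We keep all orders. Only square integrability of $\Psi$ will be used, so other edges and other transition operators are covered as well.

## III. Complex energies

Take $\phi,\chi\in H^1$ and write $D(\lambda)(\phi,\chi)=(f,g)$, that is,
$$A\chi=U\phi-f,\qquad A\phi=(1+\lambda U)\chi-g. \tag{5}$$
Put $a=\|\phi\|$ and $b=\|\chi\|$. The real and imaginary parts of $\langle\phi,A\chi\rangle=\langle A\phi,\chi\rangle$ are
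$$b^2={\rm Re}\big[\langle\phi,U\phi\rangle-\lambda\langle\chi,U\chi\rangle-\langle\phi,f\rangle+\langle\chi,g\rangle\big], \tag{6}$$
$$\Gamma a^2+{\rm Im}\big[\lambda\langle\chi,U\chi\rangle\big]={\rm Im}\big[\langle\phi,f\rangle+\langle\chi,g\rangle\big]. \tag{7}$$
Equation (7) is a flux balance. The width absorbs, while a complex $\lambda$ may absorb or emit. To show that absorption wins, we must bound the small component by the large one.

### A. The small component

Define
$$p=\|d^{-1/2}\phi\|,\qquad q=\|d^{-1/2}\chi\|,\qquad X^2=|z|b^2+q^2,$$
so that $|\langle\chi,U\chi\rangle|\le X^2$. Define also
$$\nu=\max(|z|,\tfrac1{50}),\qquad K=25(1+2\nu)^3,\qquad \beta=\frac1{20(1+\nu)},\qquad T=a+\frac{\|f\|+\|g\|}{\nu}.$$
We show that, if $|\lambda|\le3/4$ and $\lambda$ is within $\beta$ of the segment $[0,3/4]$, then
$$b^2\le KT^2,\qquad X^2\le KT^2. \tag{8}$$

Appendix A constructs an operator $J$ with $\|J\|\le1$, commuting with functions of $d$, such that
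$$\|d^{-1/2}\psi\|^2\le|\langle J\psi,A\psi\rangle|+\tfrac1{50}\|\psi\|^2\qquad(\psi\in H^1). \tag{9}$$
By homogeneity we may assume $T\le1$. Let $|\lambda|\le s<1$. We apply (9) to $\phi$ and to $\chi$ and substitute (5). By (1), $|\langle J\phi,V\chi\rangle|$ and $|\langle J\chi,V\phi\rangle|$ are at most $pq$. Hence
$$p^2\le s\,pq+(1+s\nu)b+\nu,\qquad q^2\le pq+Y,\qquad Y=\tfrac1{50}b^2+\nu b.$$
The second inequality gives $q^2\le p^2+2Y$ and $pq\le p^2+Y$. Therefore
$$(1-s)p^2\le sY+(1+s\nu)b+\nu,\qquad X^2\le\nu b^2+p^2+2Y. \tag{10}$$

Now write $\lambda=x+\lambda'$ with $0\le x\le3/4$ and $|\lambda'|\le\beta$. Since $V\le0$ and $E\ge-1/25$, Eq. (6) gives
$$b^2\le p^2+\beta X^2+\tfrac{x}{25}b^2+\nu+\nu b. \tag{11}$$
For $s=3/4$, Eq. (10) yields
$$p^2\le0.06\,b^2+(4+6\nu)b+4\nu,\qquad X^2\le(\nu+0.1)b^2+(4+8\nu)b+4\nu.$$
Inserting these in (11), we obtain
$$0.86\,b^2\le(4.2+7.4\nu)b+5.2\nu.$$
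This is impossible for $b\ge5+10\nu$. Thus $b\le5(1+2\nu)$ and $X^2\le(22.5+29\nu)(1+2\nu)^2\le K$, which proves (8).

### B. Green function

Assume in addition that
$${\rm Im}\,\lambda\ge-\delta,\qquad {\rm Im}(\lambda z)\ge-\delta|z|,\qquad 0\le\delta<\Gamma/K. \tag{12}$$
With $F=\|f\|+\|g\|$, Eqs. (7) and (8) give $\Gamma a^2\le\delta KT^2+\sqrt K\,TF$. Since $a^2\ge T^2-2TF/\nu$ and $\Gamma\le\nu$,
$$(\Gamma-K\delta)\,T\le(2+\sqrt K)F. \tag{13}$$
Using $a^2+b^2\le(1+K)T^2$ and $K\ge25$, we arrive at
$$\|(\phi,\chi)\|\le\frac{3K}{\Gamma-K\delta}\,\|(f,g)\|. \tag{14}$$

We apply this in two regions. Put $\eta=|z|/2K$. The inequality $(1+2\nu)^2\ge8\nu$ implies $4\eta\le\beta$.

The first region is the disc $|\lambda|<\Gamma/K$. Its radius is at most $2\eta$, so (14) holds there with $\delta=|\lambda|$.

The second is the open convex wedge $\Omega$ with vertex
$$\lambda_v=(\bar z-|z|)/2K,$$
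whose sides pass through the points $3/4$ and $-\bar z/2K$. To describe it, write $\lambda=x-y\bar z/|z|$ with $x$ and $y$ real. Then
$${\rm Im}\,\lambda=y\Gamma/|z|,\qquad{\rm Im}(\lambda z)=x\Gamma.$$
In these coordinates the vertex is $(-\eta,-\eta)$, and the sides pass through $(3/4,0)$ and $(0,\eta)$. So $\Omega$ contains the segment $[0,3/4)$, and (12) holds on $\Omega$ with $\delta=\Gamma/2K$. There are three cases.

1. If $x<\eta$, then $-\eta<y<3\eta$. Hence $|\lambda|<4\eta\le\beta$, and (14) applies.
2. If $x\ge\eta$ and $y<0$, then $\lambda$ lies in the triangle with corners $\lambda_v$, $0$ and $3/4$. Hence $|\lambda|\le3/4$ and $|\lambda-x|<\eta$, and (14) applies.
3. If $x\ge\eta$ and $y\ge0$, the left side of (7) is at least $\eta\Gamma(a^2+b^2)$. Hence $\|(\phi,\chi)\|\le\|(f,g)\|/\eta\Gamma$, however large $\lambda$ is.

For bounded $V$, the operator $D(\lambda)-D(0)$ is bounded and continuous in $\lambda$. These estimates then extend invertibility from $\lambda=0$ to both regions by the continuity method. Thus $R$ is holomorphic there, and
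$$\|R(\lambda)\|\le\frac{3K}{\Gamma-K|\lambda|}\ \text{ in the disc},\qquad
\|R(\lambda)\|\le M\equiv\frac{2K}{\Gamma}\Big(3+\frac1{|z|}\Big)\ \text{ in }\Omega. \tag{15}$$

For point nuclei we use the cut-off potentials $V_j=\min(1,jd)\,V$, which satisfy (1). Call the corresponding operators $D^{(j)}$ and $R^{(j)}$. For small $|\lambda|$, $R$ maps into $H^1$, so
$$R^{(j)}-R=R^{(j)}(D-D^{(j)})R\to0$$
strongly. The bounds (15) do not depend on $j$. By Vitali's theorem, $R^{(j)}$ converges strongly in both regions. The limit is holomorphic, obeys (15), and has the Taylor coefficients $R_n$.

The same argument works at $\bar z$, and the limit satisfies $RD=1$ on $H^1$. By the Trotter–Kato theorem [11], $SR(\lambda_0)S$ is therefore the resolvent of a self-adjoint extension of the Dirac operator on $H^1$. Removal of a cut-off is the usual definition of the physical extension [12], and it defines $G^D$ whenever the extension is not unique.

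Cauchy's estimate on the circle of radius $n\Gamma/(n+1)K$ now gives
$$\|R_n\|\le3e\,(n+1)\,(K/\Gamma)^{n+1}. \tag{16}$$
*The unweighted series converges in norm, uniformly in the cluster, whenever $\Gamma>K/c^2$.*

The constant can be reduced for iron. For $|\lambda|\le1/25$ and $|z|\le1/10$, use (10) and (11) with $s=\beta=1/25$, $\nu=1/10$ and $x=0$. They give
$$X^2\le0.141b^2+1.25b+0.105,\qquad0.993b^2\le1.2b+0.21.$$
Hence $b\le1.37$, and (8) and (13) hold with $K=2.1$. Since $\lambda_0=0.036$, the series converges for $\Gamma\ge2.8$ keV and $|z|\le3.6$ keV. This is far below $mc^2$, but far above a core-hole width. The wedge removes the restriction.

### C. Summation of the series

We use the classical method of conformal mapping [13]. Let $\gamma$ be the opening angle of $\Omega$, and put
$$\zeta(\lambda)=\Big(\frac{\lambda-\lambda_v}{3/4-\lambda_v}\Big)^{\pi/\gamma},\qquad
u(\lambda)=\frac{\zeta(\lambda)-\zeta(0)}{\zeta(\lambda)-\overline{\zeta(0)}}.$$
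The function $u$ maps $\Omega$ onto the unit disc, with $u(0)=0$. Call its inverse $\Lambda$, and set $u_0=u(\lambda_0)$, so that $|u_0|<1$. Define weights $a_{Nn}$ by
$$\Lambda(u)^n=\sum_{k\ge n}c_{kn}u^k,\qquad a_{Nn}=\sum_{k=n}^Nc_{kn}u_0^k. \tag{17}$$
They depend on $z$ and $Z$, but not on the potential or the geometry.

The function $R(\Lambda(u))$ is holomorphic in the unit disc and bounded by $M$. Its $k$th Taylor coefficient, $\sum_{n\le k}c_{kn}R_n$, therefore has norm at most $M$. Summing the tail and using $\|S\|\le1$, we obtain the main result.

*For every potential satisfying (1), every $E\ge-1/25$ and every $\Gamma>0$,*
$$\Big\|G^D(z)-\sum_{n=0}^Na_{Nn}\,SR_nS\Big\|\le M\,\frac{|u_0|^{N+1}}{1-|u_0|}. \tag{18}$$

To count the terms, let $\Gamma\to0$ at fixed $E>0$, and put $\delta=\Gamma/2K$. Then $\lambda_v=-i\delta+O(\Gamma^2)$ and $\gamma=\pi-O(\Gamma)$. It follows that
$$\zeta(0)\sim\tfrac43i\delta,\qquad \zeta(\lambda_0)\to\tfrac43\lambda_0,\qquad {\rm Im}\,\zeta(\lambda_0)\sim\tfrac43\delta\,(1-\tfrac43\lambda_0),$$
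and so
$$1-|u_0|^2=\frac{4\,{\rm Im}\,\zeta(0)\,{\rm Im}\,\zeta(\lambda_0)}{|\zeta(\lambda_0)-\overline{\zeta(0)}|^2}\sim\Big(1-\frac43\lambda_0\Big)\Big(\frac{\Gamma}{K\lambda_0}\Big)^2.$$
An error $\varepsilon\le1$ is thus reached with
$$N=O\big(\Gamma^{-2}\ln(1/\Gamma\varepsilon)\big). \tag{19}$$

### D. Fermi energy

Let $\mu$ be the spectral measure of the Dirac operator in the state $\Psi$, and let $E_i$ be the core energy. Assume that $E\ne E_F$, that $E_F\ge-1/25$, and that $\mu$ has no point mass at $E_F$. The broadened cross-section is
$$\sigma=4\pi^2\alpha_0\int_{E_F}^\infty h(e)\,d\mu(e),\qquad h(e)=\frac\Gamma\pi\,\frac{e-E_i}{(e-E)^2+\Gamma^2}.$$
Integrate $h(z')/(z'-e)$ along ${\rm Re}\,z'=E_F$ and close the contour on the right. Integration against $\mu$ then gives the formula of BAB,
$$\sigma=-4\pi\alpha_0\Big\{\theta(E-E_F)\,{\rm Im}\big[(z-E_i)\mathcal G(z)\big]+\int_0^\infty{\rm Re}\big[(h\mathcal G)(E_F+it)\big]\,dt\Big\}. \tag{20}$$

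Restrict the integral to $\tau\le t\le1/\tau$. We have $h(E_F+it)=O(1/t)$ at infinity and $h(E_F+it)=h(E_F)+O(t)$ at zero, with $h(E_F)$ real. Also $|E_F+it-e|\ge t$. The omitted part is therefore at most a constant times
$$\tau\|\Psi\|^2+\int\arctan\frac{\tau}{|e-E_F|}\,d\mu(e).$$
This tends to zero with $\tau$ by dominated convergence. The same bounds justify the exchange of integrals in (20).

On the remaining interval, $M$ is bounded and $|u_0|$ stays away from 1. Let $\sigma_{N,\tau}$ be the restricted expression (20), with $G^D$ replaced by the sum in (18). Then
$$\sigma=\lim_{\tau\to0}\,\lim_{N\to\infty}\sigma_{N,\tau}, \tag{21}$$
and the inner limit is geometric, uniformly in the cluster. Summing over the core states and subtracting the two circular polarizations gives the fully relativistic one-electron XMCD spectrum. The only propagator needed is the Pauli Green function.

## IV. The critical width

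In this section $E>0$. We show that the weights cannot be omitted, and that (19) cannot be improved.

### A. Finite clusters

Suppose that $V$ vanishes outside a bounded region, and translate the cluster to infinity. Then $V\to0$ strongly as a map from $H^1$ to $L^2$. By the resolvent identity, $R(\lambda_0)$ and each $R_n$ tend strongly to their free values. Translation preserves norms, so every linear combination of these operators has a norm at least as large as in the free case.

At momentum $k$, the upper left block of the free $R(\lambda)$ is
$$\frac{1+\lambda z}{z+\lambda z^2-k^2}=\frac1{z-k^2}-\sum_{n\ge1}\lambda^n\,\frac{zk^2\,(-z^2)^{n-1}}{(z-k^2)^{n+1}}. \tag{22}$$
Take $k^2=E$. *For every finite cluster, the unweighted series diverges in norm when $\Gamma<|z|^2/c^2$.* In ordinary units the condition is $\Gamma<|z|^2/2mc^2$. The order $1/c^2$ of the threshold in Sec. III B is therefore exact.

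Now let $a_0,\dots,a_N$ be any numbers such that $\|G^D-\sum a_nSR_nS\|\le\varepsilon$. Put $k_0=\sqrt z$ and $k_1=\sqrt{z+\lambda_0z^2}$, both in the upper half-plane. The free error in the block (22) is a rational function of $k$, bounded by $\varepsilon$ on the real axis. In the upper half-plane it has a simple pole at $k_1$ and a pole of order at most $N+1$ at $k_0$.

Multiply it by $B_1B_0^{N+1}$, where $B_j=(k-k_j)/(k-\bar k_j)$. The maximum principle at $k_1$ gives
$$\varepsilon\ge\frac{|1+\lambda_0z|}{4|k_1|\,{\rm Im}\,k_1}\,|B_0(k_1)|^{N+1},\qquad
1-|B_0(k_1)|^2=\frac{4\,{\rm Im}\,k_0\,{\rm Im}\,k_1}{|k_1-\bar k_0|^2}.$$
As $\Gamma\to0$, the prefactor is of order $1/\Gamma$ and the last expression is $O(\Gamma^2)$. *Every choice of scalar weights needs at least a constant times $\Gamma^{-2}\ln(1/\Gamma\varepsilon)$ terms.* This matches (19).

### B. Crystals

Let $V$ be periodic, with a unit cell of any size, and let $E$ lie in the spectrum of $A^2+V$. Define
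$$w=\max_\psi\,\langle A\psi,(E-V)A\psi\rangle,\qquad\Delta=w/c^2. \tag{23}$$
The maximum is over Bloch functions of energy $E$, normalized in the cell. We have $w\ge E^2>0$. By the first-order formula of Ref. [4], $\Delta$ is the largest relativistic lowering of a Bloch level at this energy, including the mass-velocity, Darwin and spin-orbit terms.

Let $D_{\bf k}(\lambda,z)$ be the operator (2) on periodic functions, with $A$ replaced by $A+\boldsymbol\sigma\cdot{\bf k}$. As a map from $H^1$ to $L^2$, it is norm continuous in all its parameters. Since the Brillouin zone is compact, $D$ is invertible if every $D_{\bf k}$ is.

The operator $D_{\bf k}(0,z)$ is invertible for non-real $z$, and a change of $z$ is a compact perturbation. Hence $D_{\bf k}(\lambda,z)$ is Fredholm of index zero near $(0,E)$. The kernel of $D_{\bf k}(0,E)$ corresponds to the pairs $(\psi,A\psi)$ with $\psi$ a Bloch function of energy $E$.

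Put $\lambda=\Gamma\xi$. Suppose that $D_{\bf k}(\Gamma\xi,E+i\Gamma)$ is singular along a sequence with $\Gamma\to0$ and with $\xi$ and ${\bf k}$ convergent. Choose kernel vectors of unit $H^1$ norm. The limiting Fredholm operator maps them to a sequence tending to zero. A subsequence therefore converges in $H^1$ to a non-zero pair $(\psi,A\psi)$. The same compactness shows that the maximum in (23) is attained.

Dividing (7) by $\Gamma$ and passing to the limit, we find
$$\|\psi\|^2+{\rm Im}\,\xi\;\langle A\psi,(E-V)A\psi\rangle=0,$$
so that ${\rm Im}\,\xi\le-1/w$. Thus $R(\Gamma\xi)$ is holomorphic on any given compact subset of the half-plane
$${\rm Im}\,\xi>-1/w \tag{24}$$
once $\Gamma$ is small enough.

Conversely, choose ${\bf k}$ where the maximum is attained. Since $D_{\bf k}(0,E)$ is symmetric and of index zero, its range is the orthogonal complement of its kernel. Eliminating that complement reduces $D_{\bf k}(\Gamma\xi,E+i\Gamma)$ to the finite matrix
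$$\Gamma\,[\,i+\xi W+O(\Gamma)\,],\qquad W_{ab}=\langle A\psi_a,(E-V)A\psi_b\rangle.$$
Here the $\psi_a$ are an orthonormal basis of the eigenspace, and the remainder is holomorphic in $\xi$.

The number $w$ is an eigenvalue of $W$. By Hurwitz's theorem, the determinant has a zero that tends to $\xi=-i/w$. The disc of convergence of (3) cannot contain the corresponding $\lambda$, because the identity $R_{\bf k}D_{\bf k}=1$ would extend to it.

Together with (24), this proves that *the radius of convergence of (3) is*
$$\frac{\Gamma}{w}\,\big(1+o(1)\big)\qquad(\Gamma\to0). \tag{25}$$
*As $c\to\infty$ at fixed $V$, $E$ and $\Gamma/\Delta$, the unweighted series converges if $\Gamma>\Delta$ and diverges if $\Gamma<\Delta$.*

The half-plane (24) also provides simpler weights. It is mapped onto the unit disc by $u=\lambda/(\lambda+2i\Gamma/w)$, which gives the Euler series
$$R(\lambda_0)=R_0+\sum_{k\ge1}\Big(\frac{\Delta}{\Delta+2i\Gamma}\Big)^k\sum_{n=1}^k\binom{k-1}{n-1}\Big(\frac{2i\Gamma}{\Delta}\Big)^n\lambda_0^nR_n. \tag{26}$$
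In the same limit, (26) converges for every value of $\Gamma/\Delta$. Its geometric ratio is at most $(1+4\Gamma^2/\Delta^2)^{-1/2}+o(1)$, whereas that of the unweighted series tends to $\Delta/\Gamma$.

### C. An iron-like model

The shift $\Delta$ can be bounded by single-site integrals, whatever the arrangement of the atoms. We illustrate this with the screened potential of Tietz, whose radial equation is solvable at one energy [14]. In Rydberg units, take
$$E-V=\frac{2Z}{r(1+r/r_0)^2},\qquad Z=26,\qquad r_0=\frac{15}{26},$$
in non-overlapping spheres of radius $4r_0=2.31$. Between the spheres $V=0$, and continuity fixes $E=12$ eV. Exchange splitting is ignored.

We now use $r_0$ as the unit of length and write $U=E-V$. With $y=r/r_0$, we have $U=30/[y(1+y)^2]$ in the spheres and $U=0.3$ outside. Since $U\le7.5$ for $y\ge1$ and $\|A\psi\|^2=\langle\psi,U\psi\rangle$,
$$\langle A\psi,UA\psi\rangle\le7.5\,\langle\psi,U\psi\rangle+\int_{y<1}U|A\psi|^2.$$

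Expand $\psi$ in spherical spinors in each sphere. The radial function $P$ is proportional to the regular solution, and that of $A\psi$ is $Q=P'+\kappa P/y$. The interstitial region contributes a ratio $7.5\times0.3=2.25$. Hence
$$w\le\max\Big(2.25,\ \sup_\kappa\frac{7.5\int_0^4UP^2\,dy+\int_0^1UQ^2\,dy}{\int_0^4P^2\,dy}\Big). \tag{27}$$
Appendix B shows that this is at most 438. Thus $w\le438\,r_0^{-4}$ Ry$^2$. With $2mc^2=75\,115$ Ry, every periodic arrangement of these atoms has
$$\Delta\le0.72\ {\rm eV}.$$
At $\Gamma=2$ eV, the leading-order ratio is at most 0.36 for the unweighted series and 0.18 for (26).

## V. Conclusion

Earlier results established the $1/c$ expansion for large $c$ or for widths of the order of the rest energy. Equation (18) shows that its terms determine the Dirac Green function at the physical $c$, for every positive width and every known element, uniformly in the cluster size. Equation (21) extends this to the XMCD spectrum with a sharp Fermi level. Complex energies alone do not suffice: in a crystal, the unweighted series requires a width larger than the relativistic band shift.

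The results have three limitations.

- The universal constant $K$ is very conservative. For iron at 2 eV, $1-|u_0|$ is at most of order $10^{-9}$, so (18) proves convergence but is not a practical error bar.
- The ratios in Secs. IV B and IV C hold to leading order in $1/c^2$. We have not bounded their corrections at the physical $c$.
- The divergence statements concern the operator norm. A particular matrix element may behave better.

No spectrum was computed here. A numerical test of (26) with self-consistent potentials is the natural next step.

## Appendix A: The Coulomb inequality

Inequality (9) is a localized form of the Hardy–Dirac inequality of Ref. [15], and uses the same partial-wave method.

The spheres of radius $\rho=75$ around the sites do not overlap, and $d=r$ in each. There, expand a smooth $\psi$ as $\sum r^{-1}P_{\kappa m}(r)\,\mathcal Y_{\kappa m}$. The orthonormal spherical spinors satisfy $(1+\boldsymbol\sigma\cdot{\bf L})\mathcal Y_{\kappa m}=-\kappa\mathcal Y_{\kappa m}$, with $|\kappa|\ge1$. Then
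$$A\psi=-i\boldsymbol\sigma\cdot\hat{\bf r}\sum r^{-1}\big(P'_{\kappa m}+\kappa P_{\kappa m}/r\big)\mathcal Y_{\kappa m}.$$
Define $J\psi=0$ outside the spheres, and inside
$$J\psi=-i\boldsymbol\sigma\cdot\hat{\bf r}\,(1-r/\rho)\sum{\rm sgn}(\kappa)\,r^{-1}P_{\kappa m}\mathcal Y_{\kappa m}.$$
Then $\|J\|\le1$, and $J$ commutes with functions of $d$.

Integration by parts produces no boundary term. Each sphere therefore contributes to ${\rm Re}\langle J\psi,A\psi\rangle$ the amount
$$\sum\int_0^\rho\Big[|\kappa|\Big(\frac1r-\frac1\rho\Big)+\frac{{\rm sgn}\,\kappa}{2\rho}\Big]|P_{\kappa m}|^2dr\ \ge\ \int_{r<\rho}\Big(\frac1d-\frac1{50}\Big)|\psi|^2.$$
Outside the spheres $1/d-1/50<0$. Summing over the sites gives (9), which extends to $H^1$ by density.

## Appendix B: Radial integrals

The radial equations are $Q=P'+\kappa P/y$ and $Q'-\kappa Q/y=-UP$, with $\kappa=\ell$ or $-\ell-1$. Put $x=y/(1+y)$ and $v=x(1-x)$. Then $d/dy=(1-x)^2\,d/dx$ and $U=30(1-x)^3/x$. Substitution shows that the regular solutions for $\ell=0,1,2$ are
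$$P_0=x(1-14v+42v^2),\qquad P_1=x^2(1-x)(1-\tfrac92v),\qquad P_2=x^3(1-x)^2.$$
The integrals $\int_0^4P_\ell^2\,dy=\int_0^{4/5}P_\ell^2(1-x)^{-2}dx$ are elementary. They exceed $0.02492$, $0.001273$ and $0.002929$, respectively.

We extend both integrals in the numerator of (27) to infinity, which turns them into integrals of polynomials over $0\le x\le1$. The values of $\int_0^\infty UP_\ell^2\,dy$ are $1/11$, $3/616$ and $5/462$. The remaining quantities, rounded upward, are:

| $\kappa$ | $Q$ | $\int_0^\infty UQ^2dy$ | bound on the ratio in (27) |
|---|---|---|---|
| $-1$ | $v(-15+140x-420x^2+504x^3-210x^4)$ | 9.997 | 429 |
| $1$ | $x(1-x)^3(3-18x+\frac{45}2x^2)$ | 0.5206 | 438 |
| $-2$ | $-\frac32v^2(5-18x+15x^2)$ | 0.148 | 145 |
| $2$ | $5x^2(1-x)^4$ | 0.263 | 118 |
| $-3$ | $-5v^3$ | 0.073 | 53 |

For $\ell\ge3$, the function $L=yP'/P$ satisfies
$$yL'=\ell(\ell+1)-y^2U-L(L-1),\qquad L(0)=\ell+1,$$
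with $0<y^2U\le7.5$. The right side is negative at $L=\ell+1$. At $L=\ell-\frac12$ it is at least $3\ell-8.25>0$. Hence $\ell-\frac12\le L\le\ell+1$, and $|Q|\le(2\ell+1)P/y$.

Normalize $P(1)=1$. Then $P\le y^{\ell-1/2}$ for $y\le1$, and $P\ge y^{\ell-1/2}$ for $y\ge1$. The ratio in (27) is therefore at most
$$7.5^2+\frac{2\ell}{4^{2\ell}-1}\Big[\frac{7.5\,(2\ell+1)^2}{2\ell-4}+\frac{7.5^2}{2\ell-2}\Big]<57.$$
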